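\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sys}{sys}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Uniformization by Random Twists]{Uniformization by Random Fenchel-Nielsen Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed surface of variable negative curvature can be cut along a simple closed geodesic and reglued with a twist. We show that if this is repeated at random, the surface converges in law to a hyperbolic surface distributed according to the Weil-Petersson volume, whatever the initial metric. In particular, finitely many twists bring any negatively curved metric arbitrarily close to any hyperbolic metric of the same area. We also show that the Weil-Petersson volume is the only twist invariant measure on the infinite dimensional space of such metrics.
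\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Between 1982 and 1985 Wolpert proved that the Fenchel-Nielsen twist along a simple closed geodesic is the Hamiltonian flow of its length, and that the Weil-Petersson form equals $\sum d\ell^i\wedge d\tau^i$ \cite{wo82,wo83,wo85}. In particular, all twists preserve the Weil-Petersson volume. This fact underlies Mirzakhani's integration formulas and the theory of random hyperbolic surfaces. Axelsson and Schumacher \cite{as} freed Wolpert's results from the theory of Kleinian groups, and thereby extended them to conical hyperbolic metrics.

The twist itself does not even require constant curvature. Any negatively curved surface can be cut along a simple closed geodesic and reglued after a shift. The curvature becomes discontinuous along the cut, but its bounds do not change. So the twists act on an infinite dimensional space of metrics, which contains the Teichm\"uller space as an invariant subset. We will show that this action alone singles out both the hyperbolic metrics and the Weil-Petersson volume.

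Let $S$ be a closed oriented surface of genus $p\geq 2$, and let $0<a\leq 1\leq b$ be arbitrary. We denote by $\cN$ the space of marked metrics on $S$ of area $4\pi(p-1)$ whose curvature $K$ is a measurable function with $-b\leq K\leq -a$ (cf.\ Section~\ref{sec:metrics}). It carries the topology of bi-Lipschitz convergence. After scaling, every smooth metric of negative curvature belongs to such a space. The quotient $\cM=\cN/\Mod(S)$ by the mapping class group contains the moduli space $M_p=\cT_p/\Mod(S)$ of hyperbolic surfaces. Let $\mu^{WP}$ be the Weil-Petersson measure on $M_p$, normalized to mass one.

The {\it twist process} $g(t)$ is defined as follows. Every simple closed geodesic $\beta$, of current length $\ell_\beta$, carries an exponential clock of rate
$$
f(\ell_\beta)=(1+\ell_\beta)^{-12p}.
$$
When the clock rings, the surface is twisted along $\beta$ by an amount chosen uniformly from $[0,\ell_\beta]$. Our main result is the following.

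\begin{theorem}\label{th:main}
For every initial metric $g(0)\in\cN$ and every bounded continuous function $\varphi$ on $\cM$,
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\E\,\varphi(g(t))=\int_{M_p}\varphi\, d\mu^{WP},
\end{equation}
and almost surely
\begin{equation}\label{eq:time}
\lim_{T\to\infty}\frac1T\int_0^T\varphi(g(t))\,dt=\int_{M_p}\varphi\, d\mu^{WP}.
\end{equation}
\end{theorem}

Observe that each $g(t)$ consists of finitely many pieces of the initial surface, so that the area of a set $\{K<\lambda\}$ never changes. The metric becomes hyperbolic in the limit because the pieces are cut ever finer and are mixed. This happens although, at any given moment, the simple geodesics cover very little of the surface. In the hyperbolic case their union is nowhere dense by the theorem of Birman and Series \cite{bs}.

Thurston's earthquake theorem (cf.\ \cite{ke}) joins any two hyperbolic metrics by a limit of twists. Theorem~\ref{th:main} implies an approximate version in which the first metric has variable curvature.

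\begin{theorem}\label{th:orbit}
Let $g\in\cN$, $h\in\cT_p$ and $\eps>0$. There is a finite sequence of twists along simple closed geodesics which transforms $g$ into a surface that is $(1+\eps)$-bi-Lipschitz to $h$, by a map respecting the markings.
\end{theorem}

Thus $\cT_p$ is the unique minimal closed invariant subset of $\cN$, and every continuous twist invariant function on $\cN$ is constant. The same methods give a converse to Wolpert's invariance theorem.

\begin{theorem}\label{th:inv}
A locally finite Borel measure on $\cN$ which is invariant under all twist flows is a multiple of the Weil-Petersson volume on $\cT_p$.
\end{theorem}

The closest earlier results known to us take place inside the finite dimensional moduli space. Mirzakhani proved the ergodicity of the earthquake flow \cite{mi:earth} and the equidistribution of randomly glued hyperbolic surfaces \cite{mi:random}, which was developed further by Arana-Herrera \cite{ah}. We know of no corresponding result in variable curvature. The passage from a classification of stationary measures to equidistribution is familiar from homogeneous dynamics (cf.\ \cite{bq}). The weak relaxation of a quantity whose distribution is conserved has a counterpart in Shnirelman's mixing theory of vorticity \cite{sh}. Our estimates for a single twist adapt arguments of Kerckhoff \cite{ke} and of Minsky and Weiss \cite{mw}.

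The classification rests on two observations. First, a generic twist moves each geodesic that crosses it away from all earlier cuts. Hence the jumps of the curvature accumulate, and in a stationary state no new jumps can be created. Second, the moving geodesics sweep out the whole surface, since a point which they miss would split the Birman exact sequence.

We use the classical uniformization theorem and do not reprove it. Our arguments give no rate of convergence.

\section{Surfaces of bounded negative curvature}\label{sec:metrics}

Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $p$, $a$ and $b$.

\begin{definition}
A metric $g=e^{2u}h$ on $S$ is admissible if $h$ is a smooth metric of curvature $-1$, the function $u$ lies in $W^{2,q}$ for all $q<\infty$, and
\begin{equation}\label{eq:curv}
\Delta_h u=-Ke^{2u}-1\qquad\text{with } -b\leq K\leq -a \text{ almost everywhere.}
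\end{equation}
\end{definition}

The space $\cN$ consists of the admissible metrics of area $4\pi(p-1)$, up to isometries homotopic to the identity. The distance between two of them is the infimum of $\log L$ over all $L$-bi-Lipschitz maps homotopic to the identity. We write $\sys$ for the length of the shortest closed geodesic.

\begin{lemma}\label{le:basic}
\begin{itemize}
\item[(i)] An admissible metric satisfies $b^{-1}h\leq g\leq a^{-1}h$.
\item[(ii)] It is a $C^1$-limit of smooth admissible metrics.
\item[(iii)] A sequence of admissible metrics with $\sys\geq\delta>0$ has a subsequence which, after pull-back by diffeomorphisms, converges in $C^1$ to an admissible metric. The curvatures then converge weakly. In particular, the sets $\{\sys\geq\delta\}\subset\cM$ are compact.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is the weak maximum principle for \eqref{eq:curv}. It shows that $u$ and $\Delta_hu$ are bounded. Hence $u$ is bounded in $W^{2,q}$ as long as $h$ stays in a compact family, and (iii) follows from Mumford's compactness theorem. For (ii), approximate $K$ almost everywhere by smooth functions with values in $[-b,-a]$, and solve \eqref{eq:curv} between the constant sub- and supersolutions. The solutions are bounded in $W^{2,q}$. They converge to $u$, because the solution of \eqref{eq:curv} is unique.
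\end{proof}

Since $\Delta_hu$ is bounded, the Christoffel symbols are log-Lipschitz. So geodesics are determined by their initial vectors, and they are $C^1$-limits of geodesics of the approximating smooth metrics. The usual facts therefore persist. The universal covering is CAT$(-a)$. Every essential simple closed curve is isotopic to a unique geodesic, and two such geodesics intersect transversally and minimally. Lipschitz estimates which follow from the Jacobi equation and the curvature bounds remain valid. In particular, in Fermi coordinates $(x,r)$ along a geodesic the metric is $(1+O(r^2))$-bi-Lipschitz to $dx^2+dr^2$.

By a {\it curve} we mean a simple closed geodesic or its isotopy class. Two curves {\it cross} if their intersection number is positive. We denote by $T_\alpha^sg$ the marked surface obtained from $g$ by the twist of length $s$ along $\alpha$. The complement of $\alpha$, together with the function $K$, is canonically the same for $g$ and $T_\alpha^sg$. For $s=\pm\ell_\alpha$ we get back the surface $g$, with the marking changed by a Dehn twist.

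\begin{lemma}\label{le:cont}
The map $(s,g)\mapsto T_\alpha^sg$ is a continuous flow on $\cN$.
\end{lemma}

\begin{proof}
If $g$ is smooth, it has the form $dr^2+G(x,r)^2dx^2$ near $\alpha$, with $G=1+O(r^2)$. So the twisted metric is of class $C^{1,1}$. Its isothermal coordinates are of class $W^{3,q}$, and it is admissible.

Now let $g_\nu\to g$ in $C^1$. The geodesics $\alpha_\nu$ converge to $\alpha$ in $C^1$. Hence there are diffeomorphisms, tending to the identity in $C^1$, which map $\alpha$ to $\alpha_\nu$ with constant speed. They induce $(1+o(1))$-bi-Lipschitz maps between the surfaces twisted by the same fraction of the respective lengths. A small change of $s$ is realized by a small shear in a collar. Taking $g_\nu$ smooth, we see from Lemma~\ref{le:basic}\,(iii) that $T_\alpha^sg$ is always admissible. By the same lemma, a convergent sequence in $\cN$ has a subsequence represented by $C^1$-convergent metrics, and continuity follows.
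\end{proof}

\section{Closed geodesics under a twist}\label{sec:geod}

We fix $g\in\cN$ and curves $\alpha$, $\beta$ with intersection number $k>0$. Let $\beta_s$ be the geodesic in the class of $\beta$ on $T_\alpha^sg$. We regard it as a union of $k$ geodesic arcs on the fixed surface $(S,g)$, with end points on $\alpha$.

In one period a lift of $\beta$ meets successive lifts $\alpha_1,\dots,\alpha_{k+1}$ of $\alpha$. We parameterize these by arc length, all towards the same side of the lift of $\beta$, in such a way that the deck transformation maps $\alpha_1(x)$ to $\alpha_{k+1}(x)$. Let $D_j(x,y)$ be the distance from $\alpha_j(x)$ to $\alpha_{j+1}(y)$. With indices modulo $k$, and for the appropriate choice of the side,
\begin{equation}\label{eq:length}
\ell_\beta(T_\alpha^sg)=\min_{y\in\R^k}\ \sum_{j=1}^kD_j(y_j+s,y_{j+1}).
\end{equation}
Let $y_j(s)$ be the minimizing values, and $x_j(s)=y_j(s)+s$. The $j$-th arc of $\beta_s$ lifts to the segment from $\alpha_j(x_j(s))$ to $\alpha_{j+1}(y_{j+1}(s))$. Let $\theta_j(s)\in(0,\pi)$ be its angle with $\alpha_j$.

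\begin{lemma}\label{le:V}
The function $s\mapsto\ell_\beta(T_\alpha^sg)$ is $k$-Lipschitz, and $\ell_\beta(T_\alpha^sg)\geq k|s-s_0|$ for some $s_0\in\R$.
\end{lemma}

\begin{proof}
The first statement is clear from \eqref{eq:length}. The lines $\alpha_j$ and $\alpha_{j+1}$ have a common perpendicular line. The signed distance from it is $1$-Lipschitz, and on both lines it equals the parameter up to a constant. So $D_j(x,y)\geq|x-y-d_j|$ for some $d_j$. Summation over $j$ gives the second statement.
\end{proof}

The next lemma is a quantitative form of Kerckhoff's monotonicity of angles.

\begin{lemma}\label{le:move}
The functions $\theta_j(s)$ are locally Lipschitz, and each of the maps $s\mapsto(x_j(s),y_{j+1}(s))$ is locally bi-Lipschitz.
\end{lemma}

\begin{proof}
We restrict $s$ to a compact interval. The lengths of the arcs and the numbers $\sin\theta_j$ then stay in a compact subset of $(0,\infty)$, uniformly along a sequence of smooth metrics approximating $g$. The constants below depend only on this subset and on $k$, $a$, $b$. So we may assume that $g$ is smooth.

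The Hessian $H_j$ of $D_j$, evaluated on $(\xi,\eta)$, is the minimum of $\int(Y'^2-KY^2)$ over all functions $Y$ on the arc with boundary values $\xi\sin\theta_j$ and $\eta\sin\theta_{j+1}$. Its eigenvalues therefore lie between two positive constants. Replacing $Y$ by $|Y|$, we see that its off-diagonal entry is not positive. So
$$
H_j^{-1}=\begin{pmatrix}A_j&B_j\\B_j&C_j\end{pmatrix}\qquad\text{with } B_j\geq0.
$$
At the minimum in \eqref{eq:length} we have $\pt_xD_j=-\pt_yD_{j-1}=-\cos\theta_j$. Let $v_j$ be the derivative of this quantity with respect to $s$. Then
$$
(\dot x_j,\dot y_{j+1})=H_j^{-1}(v_j,-v_{j+1}),
$$
and the relation $\dot x_j-\dot y_j=1$ becomes
\begin{equation}\label{eq:v}
(A_j+C_{j-1})v_j-B_jv_{j+1}-B_{j-1}v_{j-1}=1.
\end{equation}
This says that $v$ is the minimum point of the uniformly convex function
$$
\frac12\sum_j\left(A_jv_j^2-2B_jv_jv_{j+1}+C_jv_{j+1}^2\right)-\sum_jv_j.
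$$
Hence $v$ is bounded, which gives the Lipschitz bounds. The function does not increase if every $v_j$ is replaced by $|v_j|$, so $v_j\geq0$. Now \eqref{eq:v} gives $v_j\geq(A_j+C_{j-1})^{-1}$. Thus $\pt_xD_j(x_j,y_{j+1})$ increases with $s$ at a definite rate. Since $\pt_xD_j$ is Lipschitz, the lower bound follows.
\end{proof}

Let $\phi_j(s,\sigma)$, $0\leq\sigma\leq1$, parameterize the $j$-th arc with constant speed. By Lemma~\ref{le:move} and the convexity of the distance, $\phi_j$ is locally Lipschitz.

\begin{lemma}\label{le:null}
The inverse image under $\phi_j$ of a set of area zero has measure zero.
\end{lemma}

\begin{proof}
By the area formula it suffices to show that the Jacobian of $\phi_j$ is nonzero almost everywhere. Suppose that, for a fixed $s$, it exists and vanishes at two values $\sigma_1\neq\sigma_2$. Then both points $\phi_j(s+\delta,\sigma_i)$ are at distance $o(\delta)$ from the line which contains the arc $\phi_j(s,\cdot)$. On bounded intervals, the line through two distinct points depends on these points in a locally Lipschitz way. So the whole arc $\phi_j(s+\delta,\cdot)$ is at distance $o(\delta)$ from that line. By transversality its end points move by $o(\delta)$, contrary to Lemma~\ref{le:move}.
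\end{proof}

We denote by $U_\alpha\subset S$ the union of the $\beta_s$, over all $s\in\R$ and all curves $\beta$ crossing $\alpha$. This is the set swept out during the twist along $\alpha$.

\begin{proposition}\label{pr:sweep}
The sets $U_\alpha$ cover $S$.
\end{proposition}

\begin{proof}
Suppose that a point $z$ lies in none of them. In particular, it lies on no simple closed geodesic of $g$. Let $\cG$ be the set of the isotopy classes in $S\setminus\{z\}$ of these geodesics. Let $\tau_\alpha\in\Mod(S,z)$ be the Dehn twist supported in a collar of the geodesic $\alpha$ which avoids $z$.

We claim that $\tau_\alpha$ preserves $\cG$. It fixes the curves which do not cross $\alpha$, so let $\beta$ cross $\alpha$. Shearing in the collar gives a continuous family of homeomorphisms $\Phi_s$ from $T_\alpha^sg$ to $S$, equal to the identity outside the collar. The closed curves $\Phi_s(\beta_s)$ vary continuously and avoid $z$. For $s=\pm\ell_\alpha$ the twisted surface is $(S,g)$ itself, $\beta_s$ is one of its simple closed geodesics, and the two maps $\Phi_s$ represent $\tau_\alpha$ and its inverse. So the class of $\beta$ lies in $\tau_\alpha\cG$ and in $\tau_\alpha^{-1}\cG$, which proves the claim.

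Let $G\subset\Mod(S,z)$ be generated by all the $\tau_\alpha$. In the Birman sequence
$$
1\to\pi_1(S,z)\to\Mod(S,z)\to\Mod(S)\to1
$$
the group $G$ maps onto $\Mod(S)$, since Dehn twists generate. Distinct elements of $\cG$ are not isotopic in $S$. So an element of $G\cap\pi_1(S,z)$ fixes every element of $\cG$. Two geodesics which fill $S$ are also in minimal position in $S\setminus\{z\}$, and they fill it. By the Alexander method \cite{fm} their common stabilizer in $\Mod(S,z)$ is finite. As $\pi_1(S,z)$ is torsion free, $G$ is isomorphic to $\Mod(S)$.

But the Birman sequence is known not to split \cite{fm}. Indeed, $\Mod(S)$ contains $\Z/2\times\Z/2$, whereas by Nielsen realization \cite{ke} every finite subgroup of $\Mod(S,z)$ is cyclic.
\end{proof}

\section{Traces of the curvature}\label{sec:traces}

\begin{definition}
Let $(x,r)$ be Fermi coordinates along a curve $\beta$. We say that $K$ has traces $K^\pm\in L^\infty(\beta)$ along $\beta$ if
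$$
\lim_{\eps\to0}\frac1\eps\int_0^\eps\!\int_\beta|K(x,\pm r)-K^\pm(x)|\,dx\,dr=0.
$$
In this case the jump along $\beta$ is
$$
J(g,\beta)=\int_\beta|K^+-K^-|^2\,dx.
$$
The metric $g$ is called level if along every curve $\beta$ both traces exist and are equal to one constant $c_\beta$.
\end{definition}

A twist along a curve disjoint from $\beta$ does not affect the traces. A twist along $\beta$ itself shifts one of them:
\begin{equation}\label{eq:shift}
J(T_\beta^sg,\beta)=\int_\beta|K^+(x+s)-K^-(x)|^2\,dx.
\end{equation}
This vanishes for almost all $s$ exactly if $K^+$ and $K^-$ are the same constant. The effect of a twist along a crossing curve is as follows.

\begin{lemma}\label{le:reset}
Let $g\in\cN$, and let $\beta$ cross $\alpha$. For almost every $s$, both traces along $\beta_s$ on $T_\alpha^sg$ exist and are equal to the restriction of $K$ to $\beta_s$. In particular, $J(T_\alpha^sg,\beta)=0$.
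\end{lemma}

\begin{proof}
Fix a Borel representative of $K$. By Lemma~\ref{le:null} and Fubini's theorem, for almost every $s$ almost every point of $\beta_s$ is a Lebesgue point of $K$. In Fermi coordinates along $\beta_s$ we have
$$
|K(x,r)-K(x,0)|\leq|K(x,r)-K(x',0)|+|K(x',0)-K(x,0)|.
$$
We average over all $x$, $x'$, $r$ with $|x-x'|<\eps$ and $|r|<\eps$. The first term tends to zero by dominated convergence, and the second by the continuity of translations in $L^1$.
\end{proof}

\begin{proposition}\label{pr:level}
Suppose that $g\in\cN$ is level, and that $T_\alpha^sg$ is level for every $\alpha$ and almost every $s\in\R$. Then $g$ is hyperbolic.
\end{proposition}

\begin{proof}
The constants $c_\alpha$ refer to $g$. Let $\beta$ cross $\alpha$. By the assumption and Lemma~\ref{le:reset}, for almost every $s$ the function $K$ equals a constant $\lambda(s)$ almost everywhere on $\beta_s$.

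\smallskip
\noindent{\it Claim. We have $\lambda(s)=c_\alpha$ for almost every $s$.}

\smallskip
Otherwise $|\lambda-c_\alpha|\geq\eta>0$ on a set $E$ of positive measure. Since $\dot x_1-\dot y_1=1$ almost everywhere, we may assume that $\dot x_1\neq0$ on $E$. (If instead $\dot y_1\neq0$, we use the arc on the other side of $\alpha_1$.) After shrinking $E$ to a compact set of small diameter and positive measure, $x_1$ is bi-Lipschitz on $E$.

Let $\Psi(x,\theta,r)$ be the point at distance $r$ on the geodesic which leaves $\alpha_1(x)$ at the angle $\theta$. By the Jacobi equation, for small $r$ the map $(x,r)\mapsto\Psi(x,\theta,r)$ is locally bi-Lipschitz, uniformly for $\theta$ in a compact subset of $(0,\pi)$. Its Lipschitz constant with respect to $\theta$ is $O(r)$. As $\theta_1$ is Lipschitz, the map
$$
(s,r)\mapsto\Psi(x_1(s),\theta_1(s),r)
$$
is bi-Lipschitz on $E\times[0,r_0]$ for some $r_0>0$. The image of $E\times[0,\eps]$ lies in the $\eps$-neighborhood of $\alpha$, and its area is at least a fixed multiple of $\eps$. Almost everywhere on this image $|K-c_\alpha|\geq\eta$. This contradicts the definition of the trace, and the claim follows.

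Since the $\phi_j$ map null sets to null sets, we conclude that $K=c_\alpha$ almost everywhere on $U_\alpha$.

Next we show that $c_\beta=c_\alpha$. Each arc $\phi_1(s,\cdot)$ divides the strip between $\alpha_1$ and $\alpha_2$ into two sides. By Lemma~\ref{le:move} there are a value $s$ and an interior point $w$ of the arc $\phi_1(0,\cdot)$ which does not lie on $\phi_1(s,\cdot)$. The points near $w$ on one side of $\phi_1(0,\cdot)$ change sides as the parameter runs from $0$ to $s$, so they lie on intermediate arcs. Thus $U_\alpha$ contains a one-sided neighborhood of a subarc of $\beta$, and $c_\beta=c_\alpha$.

Any two curves are crossed by a third one, so all the $c_\alpha$ coincide. By Proposition~\ref{pr:sweep} the curvature is constant almost everywhere. The value of the area forces $K=-1$, and then $u=0$ in \eqref{eq:curv}.
\end{proof}

We will detect the jumps by means of the oscillation of the curvature at the scale $\eps\leq1$,
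$$
F_\eps(g)=\eps^{-3}\iint_{d(z,w)<\eps}|K(z)-K(w)|^2\,dA(z)\,dA(w).
$$
For fixed $\eps$ this function is bounded on $\cM$. It is lower semicontinuous, because the integrand is convex in $K$.

\begin{lemma}\label{le:osc}
We have $|F_\eps(T_\beta^sg)-F_\eps(g)|\leq C\ell_\beta$. If $K$ has traces along $\beta$, then
$$
\lim_{\eps\to0}\left(F_\eps(T_\beta^sg)-F_\eps(g)\right)=\frac43\left(J(T_\beta^sg,\beta)-J(g,\beta)\right).
$$
\end{lemma}

\begin{proof}
If $z$ has distance at least $\eps$ from $\beta$, its $\eps$-ball is the same for both metrics. The remaining points $z$ form a set of area at most $C\eps\ell_\beta$, and every $\eps$-ball has area at most $C\eps^2$. This gives the bound.

Let $\eps$ be small compared with the width of a collar of $\beta$. The two halves of the collar are locally convex, so pairs of points in the same half contribute equally for both metrics. In Fermi coordinates the pairs on opposite sides contribute
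$$
2\eps^{-3}\int_\beta\int_{\eps\Omega}|K(x,r)-K(x+y,-r')|^2\,dr\,dr'\,dy\,dx+o(1),
$$
where $\Omega=\{r,r'>0,\ (r+r')^2+y^2<1\}$ has volume $2/3$. By the definition of the traces and the continuity of translations, this tends to $\frac43J(g,\beta)$. The same holds for $T_\beta^sg$.
\end{proof}

\section{Random twists and short geodesics}\label{sec:short}

By Lemma~\ref{le:basic}\,(i) and the collar lemma, we can fix $\eps_0\in(0,1/2)$ such that the curves of length less than $\eps_0$ belong to every Bers pants decomposition of $h$ (cf.\ \cite{bu}). In particular, there are at most $3p-3$ of them. For a curve $\beta$, let $m(\beta)$ be the minimum of $\eps_0$ and the lengths of the curves which cross $\beta$.

\begin{lemma}\label{le:count}
For $0<\eps\leq\eps_0$ and $L\geq0$,
\begin{equation}\label{eq:upper}
\sum_{m(\beta)\geq\eps,\ \ell_\beta>L}f(\ell_\beta)\leq C\eps^{-(3p-3)}(1+L)^{-6p-6}.
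\end{equation}
If $\ell_\alpha<\eps_0$, then
\begin{equation}\label{eq:lower}
\sum_{\beta\text{ crosses }\alpha}f(\ell_\beta)\geq c\,\ell_\alpha^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lengths with respect to $g$ and $h$ are comparable. Let $\ell_1,\dots,\ell_{3p-3}$ be the lengths of the curves of a Bers decomposition. By \cite[Proposition~3.5]{mi:growth} there are Dehn-Thurston coordinates $(m_i,t_i)\in\Z_{\geq0}\times\Z$ such that
$$
\ell_\beta\geq c\sum_i\left(m_i+|t_i|\,\ell_i\right).
$$
Suppose that $m(\beta)\geq\eps$, and that $\beta$ is not a pants curve. For each $i$, either $m_i=t_i=0$ or $\ell_i\geq\eps$. So there are at most $C\eps^{-(3p-3)}(1+L)^{6p-6}$ curves with $m(\beta)\geq\eps$ and $\ell_\beta\leq L$. Dyadic summation gives \eqref{eq:upper}.

A pants curve $\alpha$ with $\ell_\alpha<\eps_0$ is crossed once or twice by a curve of length at most $C\log(1/\ell_\alpha)$ in the adjacent pairs of pants. The first $\lceil1/\ell_\alpha\rceil$ images of this curve under the Dehn twist along $\alpha$ satisfy a bound of the same form. This implies \eqref{eq:lower}.
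\end{proof}

It follows that the total rate $R(g)=\sum_\beta f(\ell_\beta)$ is a continuous function on $\cM$, and that $R\to\infty$ as $\sys\to0$. Since $\sys\leq C$, we also have $R\geq c$.

The successive states of the twist process form a Markov chain
$$
g_{n+1}=T_{\beta_n}^{s_n}g_n.
$$
Here $\beta_n=\beta$ with probability $f(\ell_\beta(g_n))/R(g_n)$, and $s_n$ is uniform in $[0,\ell_{\beta_n}]$. This rule commutes with $\Mod(S)$, so it defines a Markov operator $P$ on $\cM$. By Lemma~\ref{le:cont} and \eqref{eq:upper}, $P$ preserves bounded continuous functions.

\begin{lemma}\label{le:create}
Let $s$ be uniform in $[0,\ell_\beta]$, and let $\eps\leq\eps_0$. The expected number of curves which cross $\beta$ and are shorter than $\eps$ on $T_\beta^sg$ is at most $C\eps$.
\end{lemma}

\begin{proof}
We may assume that $\eps\leq\eps_0/2$. For a curve $\gamma$ which crosses $\beta$ exactly $k>0$ times, let $I_\gamma(\eps)=\{s\in\R;\ \ell_\gamma(T_\beta^sg)<\eps\}$. By Lemma~\ref{le:V} this set has measure at most $2\eps/k$. If it is not empty, then $I_\gamma(\eps_0)$ has measure at least $\eps_0/k$. Hence
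$$
|I_\gamma(\eps)|\leq\frac{2\eps}{\eps_0}\,|I_\gamma(\eps_0)|.
$$
Let $\gamma$ run through representatives of the orbits of the Dehn twist along $\beta$. Then $\ell_\beta^{-1}\sum_\gamma|I_\gamma(\eps)|$ is the expected number in question. For $\eps_0$ in place of $\eps$ it is at most $3p-3$.
\end{proof}

Let $N_\eps(g)$ be the number of curves shorter than $\eps\leq\eps_0$. Let $Z_n^-$ and $Z_n^+$ count those among them which cross $\beta_n$, on $g_n$ and on $g_{n+1}$ respectively. The other curves keep their lengths, so
\begin{equation}\label{eq:balance}
N_\eps(g_{n+1})-N_\eps(g_n)=Z_n^+-Z_n^-.
\end{equation}

\begin{lemma}\label{le:tight}
For every $\eta>0$ there is $\delta>0$ such that, for every $g_0$, almost surely
$$
\limsup_{N\to\infty}\frac1N\#\{n<N;\ \sys(g_n)<\delta\}\leq\eta.
$$
Moreover, almost surely every curve is crossed by some $\beta_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:create} and the strong law for bounded martingale differences, the averages of the $Z_n^+$ have upper limit at most $C\eps$. By \eqref{eq:balance} the same holds for the $Z_n^-$. So the steps with $m(\beta_n)<\eps$ have upper density at most $C\eps$. By Lemma~\ref{le:count} there is $\delta>0$ such that $m(\beta_n)<\eps$ has conditional probability at least $1/2$ whenever $\sys(g_n)<\delta$. A second application of the strong law bounds the upper density of these $n$ by $2C\eps$.

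In particular, the chain visits some compact set $\{\sys\geq\delta\}$ infinitely often. The surfaces in this set have filling systems of curves of bounded length. So at each visit a given curve is crossed with a probability bounded from below.
\end{proof}

\section{Stationary measures}\label{sec:stat}

A probability measure $\mu$ on $\cM$ is {\it stationary} if $\mu P=\mu$. The following is the central step.

\begin{theorem}\label{th:stat}
Every stationary measure is supported on $M_p$.
\end{theorem}

\begin{proof}
We choose $g_0$ with law $\mu$, give it a marking in a measurable way, and run the chain. Quantities which do not depend on the marking then form stationary sequences. We write $L_n$ for the length of $\beta_n$ on $g_n$.

\smallskip
\noindent{\it Step 1. The variable $L_0$ is integrable.}
By \eqref{eq:balance} and Lemma~\ref{le:create},
$$
\Prob(m(\beta_0)<\eps)\leq\E Z_0^-=\E Z_0^+\leq C\eps.
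$$
We combine this with \eqref{eq:upper} for $\eps=L^{-2}$, and with $R\geq c$. For large $L$ we get $\Prob(L_0>L)\leq CL^{-2}+CL^{-12}$.

\smallskip
\noindent{\it Step 2. Almost surely the traces exist along all curves.}
Let $B_{n,L}$ be the event that $g_0$ has a curve of length at most $L$ which is crossed by none of $\beta_0,\dots,\beta_{n-1}$. There are only finitely many curves of length at most $L$. So Lemma~\ref{le:tight} shows that $\Prob(B_{n,L})\to0$ as $n\to\infty$.

A curve keeps its length until it is crossed. Once it has been crossed, it almost surely has traces at all later times, by Lemma~\ref{le:reset}. Hence the probability that $g_n$ has a curve of length at most $L$ without traces is at most $\Prob(B_{n,L})$. This probability does not depend on $n$, so it is zero.

\smallskip
\noindent{\it Step 3. No jumps are created.}
Let
$$
J_n^-=J(g_n,\beta_n),\qquad J_n^+=J(g_{n+1},\beta_n).
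$$
Both are bounded by $CL_n$. Stationarity gives $\E\left(F_\eps(g_{n+1})-F_\eps(g_n)\right)=0$. By Lemma~\ref{le:osc} and the first two steps, dominated convergence yields
\begin{equation}\label{eq:JJ}
\E J_n^+=\E J_n^-.
\end{equation}
Let $A_n$ be the event that $\beta_n$ is crossed by none of $\beta_0,\dots,\beta_{n-1}$. For every $L$ we have $\Prob(A_n)\leq\Prob(L_0>L)+\Prob(B_{n,L})$, so $\Prob(A_n)\to0$. The $J_n^-$ are integrable and identically distributed, and therefore
\begin{equation}\label{eq:An}
\E\left(J_n^-1_{A_n}\right)\to0.
\end{equation}

Let $X_n$ be the event that $\beta_{n+1}$ crosses $\beta_n$. Outside $A_n$ there is a last index $i<n$ such that $\beta_i$ equals or crosses $\beta_n$. If $\beta_i$ crosses $\beta_n$, then $J_n^-=0$ almost surely, by Lemma~\ref{le:reset}. If $\beta_i=\beta_n$, then $J_n^-=J_i^+$, and $X_i$ does not occur. Each index $i$ arises in this second way from at most one $n$. Consequently
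$$
\sum_{n<N}J_n^-\leq\sum_{i<N}J_i^+\left(1-1_{X_i}\right)+\sum_{n<N}J_n^-1_{A_n}.
$$
We take expectations and use \eqref{eq:JJ}:
$$
\E\left(J_0^+1_{X_0}\right)\leq\frac1N\sum_{n<N}\E\left(J_n^-1_{A_n}\right).
$$
By \eqref{eq:An} the left-hand side vanishes. Given $g_1$ and $\beta_0$, the event $X_0$ has positive probability. Hence $J_0^+=0$ almost surely.

\smallskip
\noindent{\it Step 4. Conclusion.}
Every curve is chosen as $\beta_0$ with positive probability. So Step~3 and \eqref{eq:shift} show that $g_0$ is almost surely level. By stationarity the same holds for $g_1$. This means that, almost surely, $T_\alpha^sg_0$ is level for every $\alpha$ and almost every $s\in[0,\ell_\alpha]$. By periodicity this holds for almost every $s\in\R$. Now Proposition~\ref{pr:level} applies.
\end{proof}

On the Teichm\"uller space we use three known facts. By Wolpert's duality \cite{wo82,wo83}, the twist flows are Hamiltonian, so they preserve the Weil-Petersson volume. The differentials of the lengths of simple closed geodesics span every cotangent space, so the twist vector fields span every tangent space \cite{wo82}. Finally, the $\mu^{WP}$-integral of the number of curves of length at most $L$ is a polynomial in $L$ of degree $6p-6$ \cite{mi:growth}. So $R$ is integrable, and we can define a probability measure $\nu$ as a constant multiple of $R\,\mu^{WP}$.

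\begin{proposition}\label{pr:unique}
The measure $\nu$ is the only stationary measure on $\cM$.
\end{proposition}

\begin{proof}
For bounded functions $\varphi$, $\psi$ the integral $\int\psi\,P\varphi\,d\nu$ unfolds into a finite sum over the topological types of curves $\beta$. Each term is a constant multiple of
$$
\int_{\cT_p/\mathrm{Stab}(\beta)}\frac{f(\ell_\beta)}{\ell_\beta}\int_0^{\ell_\beta}\psi(h)\,\varphi(T_\beta^sh)\,ds\,d\mathrm{vol}^{WP}(h).
$$
On this quotient the twist flow has period $\ell_\beta$, and it preserves $\ell_\beta$ and the volume. So the expression is symmetric in $\varphi$ and $\psi$. Thus $\nu$ is reversible, and in particular stationary.

Let $\mu$ be any stationary measure. By Theorem~\ref{th:stat} it lives on $M_p$. Since $P$ preserves absolute continuity with respect to $\nu$, the absolutely continuous and the singular part of $\mu$ are both invariant under $P$. At any $h\in\cT_p$ we can choose $d=6p-6$ curves with independent twist vectors. The composition of their flows, applied to $h$, is a local diffeomorphism near $0\in\R^d$. Hence $P^d(h,Z)<1$ for every $h$ and every null set $Z$. So the singular part vanishes.

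Write $\mu=\rho\nu$. By reversibility $P\rho=\rho$. Each truncation $\rho_t=\min(\rho,t)$ satisfies $P\rho_t\leq\rho_t$, and both sides have the same integral, so $P\rho_t=\rho_t$. If $g_0$ has law $\nu$, it follows that $\E(\rho_t(g_1)-\rho_t(g_0))^2=0$. Hence all twist vector fields annihilate $\rho_t$, as a distribution on $\cT_p$. These fields span, so $\rho_t$ is constant.
\end{proof}

\section{Convergence to the Weil-Petersson measure}\label{sec:conv}

\noindent{\it Proof of Theorem~\ref{th:main}.}
We begin with \eqref{eq:time} and use Breiman's argument \cite{br}. By Lemma~\ref{le:tight} the empirical measures $\frac1N\sum_{n<N}\delta_{g_n}$ are almost surely tight. For bounded continuous $\varphi$, the averages of the martingale differences $\varphi(g_{n+1})-P\varphi(g_n)$ tend to zero almost surely. As $P\varphi$ is continuous, every limit of the empirical measures is stationary. By Proposition~\ref{pr:unique} they converge to $\nu$.

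The process stays at $g_n$ for the time $e_n/R(g_n)$, where the $e_n$ are independent standard exponential variables. Since $1/R$ is bounded and continuous, almost surely
$$
\frac1N\sum_{n<N}\frac{e_n\,\varphi(g_n)}{R(g_n)}\longrightarrow\int\frac{\varphi}{R}\,d\nu.
$$
The case $\varphi=1$ shows that the process does not explode. Dividing by this case we obtain \eqref{eq:time}.

For \eqref{eq:law} we need three properties of the laws $\mu_t$ of $g(t)$ and of the transition semigroup $Q_t$.

{\it The laws $\mu_t$ are tight.} Let $V=\sum_{\ell_\alpha<\eps_0}\ell_\alpha^{-1/2}$, and let $V_\beta$ be the part of this sum which comes from curves crossing $\beta$. By Lemma~\ref{le:create}, the mean of $V_\beta$ after a uniform twist along $\beta$ is at most a constant $C_1$. So the generator $\cL$ of the process satisfies
$$
\cL V\leq\sum_\beta f(\ell_\beta)(C_1-V_\beta)\leq C_1\!\!\sum_{V_\beta<2C_1}\!\!f(\ell_\beta)-\frac12\sum_\beta f(\ell_\beta)V_\beta\leq C-cV.
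$$
In the last step we used \eqref{eq:upper} for the first sum and \eqref{eq:lower} for the second. We apply Dynkin's formula, stopped on leaving a sublevel set of $V$, where $R$ is bounded. This gives $\sup_t\E V(g(t))<\infty$, and tightness follows from Lemma~\ref{le:basic}.

{\it For fixed $s$, the total variation of $\mu_{t+s}-\mu_t$ tends to zero.} We condition on the sequence $(g_n)$. The time $t_n$ of the $n$-th twist is then a sum of independent exponential variables. By Lemma~\ref{le:tight} infinitely many of their rates lie below a fixed bound. So $t_n$ has a log-concave density whose variance tends to infinity. Hence the total variation distance $\delta_n$ between $t_n$ and $t_n-s$ tends to zero. On the event $t_n\leq t$, the state $g(t)$ is determined by $t-t_n$ and the later holding times. So the distance between the conditional laws of $g(t+s)$ and $g(t)$ has upper limit at most $\delta_n$, for every $n$. Now we integrate over the condition.

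{\it The operators $Q_s$ preserve bounded continuous functions.} The contribution to $Q_s\varphi$ of the paths with exactly $n$ twists is continuous, because $R$ is continuous and $P$ preserves continuity. So $Q_s\varphi$ is lower semicontinuous for $\varphi\geq0$. We apply this to $\|\varphi\|_\infty\pm\varphi$ and use $Q_s1=1$.

These properties show that the $\mu_t$ have limit points as $t\to\infty$, and that each limit point $\mu$ is a probability measure invariant under all $Q_s$. Integrating \eqref{eq:time} over an initial metric with law $\mu$, we find $\mu=\mu^{WP}$. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{th:orbit}.}
The measure $\mu^{WP}$ has full support in $M_p$. By Theorem~\ref{th:main}, some finite sequence of twists brings $g$ as close to $h$ as we please, up to the marking. The marking can be corrected by finitely many full twists, since Dehn twists generate $\Mod(S)$. \qed

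\medskip
\noindent{\it Proof of Theorem~\ref{th:inv}.}
Let $\mu$ be the measure. It is $\sigma$-finite, since $\cN$ is $\sigma$-compact. Given $\beta$, let $Z$ be the set of metrics for which the traces along $\beta$ either fail to exist or differ. Choose a curve $\alpha$ crossing $\beta$. By Lemma~\ref{le:reset}, every orbit of $T_\alpha$ meets $Z$ in a null set of times. Invariance and Fubini's theorem give $\mu(Z)=0$.

By invariance under $T_\beta$, for $\mu$-almost every $g$ we have $T_\beta^sg\notin Z$ for almost every $s$. In view of \eqref{eq:shift}, almost every $g$ is level. Using invariance once more, we see that almost every $g$ satisfies the assumptions of Proposition~\ref{pr:level}. So $\mu$ is supported on $\cT_p$. There its density with respect to the Weil-Petersson volume is a distribution which is annihilated by all twist vector fields. Hence it is constant. \qed

\medskip
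We finally note that $S$ has to be closed. On a hyperbolic surface with a cusp, the simple closed geodesics avoid a horoball neighborhood of universal size \cite{bu}. A small perturbation of the metric inside this neighborhood is never cut, and it survives all twists unchanged. So Proposition~\ref{pr:sweep} and Theorem~\ref{th:orbit} both fail in the presence of a cusp.

\begin{thebibliography}{99}

\bibitem{ah} F.~Arana-Herrera, {\it Equidistribution of horospheres on moduli spaces of hyperbolic surfaces}, arXiv:1912.03856.

\bibitem{as} R.~Axelsson and G.~Schumacher, {\it Geometric approach to the Weil-Petersson symplectic form}, Comment. Math. Helv. {\bf 85} (2010).

\bibitem{bq} Y.~Benoist and J.-F.~Quint, {\it Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. {\bf 174} (2011).

\bibitem{bs} J.~Birman and C.~Series, {\it Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology {\bf 24} (1985).

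\bibitem{br} L.~Breiman, {\it The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. {\bf 31} (1960).

\bibitem{bu} P.~Buser, {\it Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{fm} B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{ke} S.~Kerckhoff, {\it The Nielsen realization problem}, Ann. of Math. {\bf 117} (1983).

\bibitem{mw} Y.~Minsky and B.~Weiss, {\it Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. {\bf 552} (2002).

\bibitem{mi:random} M.~Mirzakhani, {\it Random hyperbolic surfaces and measured laminations}, Contemp. Math. {\bf 432} (2007).

\bibitem{mi:earth} M.~Mirzakhani, {\it Ergodic theory of the earthquake flow}, Int. Math. Res. Not. (2008).

\bibitem{mi:growth} M.~Mirzakhani, {\it Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. {\bf 168} (2008).

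\bibitem{sh} A.~Shnirelman, {\it Lattice theory and flows of ideal incompressible fluid}, Russian J. Math. Phys. {\bf 1} (1993).

\bibitem{wo82} S.~Wolpert, {\it The Fenchel-Nielsen deformation}, Ann. of Math. {\bf 115} (1982).

\bibitem{wo83} S.~Wolpert, {\it On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. {\bf 117} (1983).

\bibitem{wo85} S.~Wolpert, {\it On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. {\bf 107} (1985).

\end{thebibliography}

\end{document}
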